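\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\bm x}
\newcommand{\be}{\mathbf e_1}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}
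\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title[The sharp singularity threshold for unidirectional alignment]{The Sharp Singularity Threshold for the Unidirectional Pressureless Euler Alignment System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how singular the communication protocol $\phi$ can be if the unidirectional pressureless Euler Alignment system is to be solvable for all measure data. For radially nonincreasing $\phi$, in any dimension, every datum of finite kinetic energy has a global weak solution if and only if $\int_0^1r^2\phi(r)\,\mathrm dr<\infty$. For $\phi=|z|^{-s}$ this means $s<3$, whereas the theory of Adeleke and Leslie covers $s<1$. Our solutions are selected uniquely by a variational inequality, and they agree with the entropic solutions of that theory in its range. For all $s<3$ they depend continuously on the data and are the limits of Cucker--Smale dynamics. For $s\ge3$ the particle dynamics have no continuous extension, although existence persists for densities of finite Riesz energy. The main estimate does not use unidirectionality, and it also gives global weak solutions of the full two-dimensional system for $2\le s<3$.
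\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The pressureless Euler Alignment system for a probability measure $\rho(t)$ on $\R^d$ and a velocity $\bu$ is
\begin{equation}\label{e:EA}
\left\{\begin{aligned}
\partial_t\rho+\nabla\cdot(\rho\bu)&=0,\\
\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu)&=\rho(\bx)\int\phi(\bx-\bx')\big(\bu(\bx')-\bu(\bx)\big)\,\rho(\mathrm d\bx').
\end{aligned}\right.
\end{equation}
The communication protocol $\phi\ge0$ is even, and the model case is $\phi(z)=|z|^{-s}$. The system is the macroscopic counterpart of the Cucker--Smale equations
\begin{equation}\label{e:CS}
\dot\bx_i=\bm v_i,\qquad \dot{\bm v}_i=\sum_{j\ne i}m_j\phi(\bx_i-\bx_j)(\bm v_j-\bm v_i).
\end{equation}
Write $\bx=(x,y)\in\R\times\R^{d-1}$. For \emph{unidirectional} velocities $\bu=u\be$, each agent stays on its slice $\R\times\{y\}$, and \eqref{e:EA} becomes
\begin{equation}\label{e:uni}
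\partial_t\rho+\partial_x(\rho u)=0,\qquad
\partial_t(\rho u)+\partial_x(\rho u^2)=\rho(\bx)\int\phi(\bx-\bx')\big(u(\bx')-u(\bx)\big)\,\rho(\mathrm d\bx').
\end{equation}

Adeleke and Leslie \cite{AL} proved existence, uniqueness and stability of entropic solutions of \eqref{e:uni}, for compactly supported measures and bounded velocities. Their theory rests on the primitive $\Phi(x,y)=\int_0^x\phi(r,y)\dd r$, which in the model case is finite on the axis only if $s<1$. We show that wellposedness for arbitrary measure data holds for all $s<3$, and for no larger $s$.

\subsection{Main results and contributions}

\subsubsection{Uniqueness and stability}
We integrate $\phi$ starting from the \emph{initial} separation of each pair of agents, instead of from zero. This gives a convex functional which makes sense for every Borel protocol. Its gradient flow, constrained to preserve order on each slice, defines a unique entropic solution (Theorem \ref{t:flow}). For weakly singular protocols this is the solution of \cite{AL}. In that range we also improve both estimates of \cite[Theorem 2.1]{AL}; in particular, the second one holds with no exponential factor and for unbounded $\phi$ (Theorem \ref{t:stab}).

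\subsubsection{Weak solutions and the sharp threshold}
Theorem \ref{t:weak} shows that the entropic solution solves \eqref{e:uni}, for every probability measure $\rho^0$ and every $u^0\in L^2(\rho^0)$, as soon as
\[
\phi(z)\le\overline\phi(|z|),\qquad \overline\phi\text{ nonincreasing},\qquad \int_0^1r^2\,\overline\phi(r)\dd r<\infty .
\]
No continuity of $\phi$ is assumed. By Theorem \ref{t:sharp}, the condition is also necessary when $\phi$ is radially nonincreasing.

The difficulty is to control the alignment force between nearby agents. Energy dissipation does this only when $\iint\phi(\bx-\bx')|\bx-\bx'|^2\dd\rho\dd\rho$ is finite, which can fail once $s>2$. We use a second Lyapunov functional, $\iint|u(\bx)-u(\bx')|\dd\rho\dd\rho$. Its dissipation controls all pairs of agents whose velocities are far apart \emph{in rank}, and the remaining pairs are few, whatever $\rho$ is.

Theorem \ref{t:weak} also treats $s\ge3$ when $\rho^0$ has finite Riesz energy of order $s-2$. This covers all bounded densities, with vacuum allowed, in the whole range $s<d+2$.

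\subsubsection{Continuous dependence and the particle limit}
For protocols comparable to $|z|^{-s}$ with $s<3$, and continuous away from the origin, the entropic solution depends continuously on the datum, with strong convergence of the velocities (Theorem \ref{t:cont}). It is therefore the unique continuous extension of the particle dynamics (Corollary \ref{c:particles}). For $s\ge3$ no such extension exists (Theorem \ref{t:sharp}).

\subsubsection{General velocities in the plane}
The rank estimate applies to each component of a general velocity. We deduce that the full system \eqref{e:EA} has global weak solutions when $d=2$ and $2\le s<3$, for any compactly supported measure and bounded velocity (Theorem \ref{t:plane}).

As in \cite{AL}, our uniqueness statements concern entropic solutions. We do not claim uniqueness among all weak solutions, and Theorem \ref{t:plane} asserts existence only.

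\subsection{Background: singular protocols; gradient flows}

\subsubsection{Singular protocols}
The work \cite{AL} extends the one-dimensional theory of Leslie and Tan \cite{LT} for locally integrable protocols. For stronger singularities and measure data, the closest result is that of Fabisiak and Peszek \cite{FP}. They construct weak solutions by compactness when $d=1$ and $1\le s<2$. They also treat $s=2$ in dimensions one and two, on the condition that the limiting density has no atoms. Choi, Fabisiak and Peszek \cite{CFP} extend this approach to nonlinear velocity couplings. Both papers identify the Riesz energy as the obstacle to $s>2$ in \eqref{e:EA}. To our knowledge, continuous dependence on general measure data was not known for $s\ge1$, even when $d=1$.

For smooth periodic data without vacuum, \eqref{e:uni} is globally regular when $d<s<d+2$, by results of Lear and Shvydkoy \cite{LS}, Li, Miao, Tan and Xue \cite{LMTX}, and Tan and Xue \cite{TX}.

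\subsubsection{Gradient flows}
The description of entropy solutions and sticky particles by a differential inclusion on the cone of monotone functions is due to Brenier \cite{Br} and to Natile and Savar\'e \cite{NS}; see also \cite{BGSW,CG}. Galtung \cite{Ga} applied it to the one-dimensional Euler Alignment system with locally integrable $\phi$. Gradient flows on fibered spaces were developed by Peszek and Poyato \cite{PP}. Section \ref{s:unique} adapts these ideas. The main new arguments are the rank estimate \eqref{e:near} and Lemma \ref{l:competitor}.

\subsection{Weak formulations, entropy conditions, and standing assumptions}

\subsubsection{Weak solutions}
A \emph{datum} consists of a Borel probability measure $\rho^0$ on $\R^d$ and a velocity in $L^2(\rho^0)$. In a double integral, $f'$ denotes $f$ evaluated at the second variable, and $\delta f=f-f'$.

\begin{definition}\label{d:weak}
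A \emph{weak solution} of \eqref{e:EA} is a narrowly continuous curve of probability measures $(\rho(t))_{t\ge0}$ with $\rho(0)=\rho^0$, together with a Borel velocity $\bu$, such that the following hold.
\begin{enumerate}
\item[(a)] For a.e.\ $T>0$,
\begin{equation}\label{e:energy}
\int|\bu|^2\dd\rho(T)+\int_0^T\!\!\iint\phi(\bx-\bx')|\delta\bu|^2\dd\rho\dd\rho\dd t\le\int|\bu^0|^2\dd\rho^0 .
\end{equation}
\item[(b)] The continuity equation holds in distributions.
\item[(c)] For all $\zeta\in C_c^\infty(\R^d\times[0,\infty))$,
\begin{equation}\label{e:mom}
\int_0^\infty\!\!\int(\partial_t\zeta+\bu\cdot\nabla\zeta)\,\bu\dd\rho\dd t+\int\zeta(\cdot,0)\,\bu^0\dd\rho^0
=\frac12\int_0^\infty\!\!\iint\phi(\bx-\bx')\,\delta\bu\,\delta\zeta\dd\rho\dd\rho\dd t,
\end{equation}
and the last integral converges absolutely.
\end{enumerate}
A weak solution of \eqref{e:uni} is one with $\bu=u\be$.
\end{definition}

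\subsubsection{Entropic solutions}
Disintegrate $\rho^0=\rho^0_y(\mathrm dx)\,\nu(\mathrm dy)$. A \emph{labelling} of the datum is a standard probability space $(S,\pi)$ with a map $Y:S\to\R^{d-1}$ of law $\nu$. The canonical labelling is $(\R^{d-1},\nu)$ with $Y(y)=y$. On $\Omega=(0,1)\times S$, with points $\omega=(m,\sigma)$ and measure $\PP=\mathrm dm\otimes\pi$, put
\[
X^0=\inf\{x:\rho^0_{Y(\sigma)}((-\infty,x])\ge m\},\qquad a=(X^0,Y),\qquad V^0=u^0(a).
\]
Then $a$ has law $\rho^0$. The unknown is the displacement $w(t)\in H=L^2(\Omega)$. We write
\[
X=X^0+w,\qquad V=\dot w,\qquad z=\delta a+\delta w\,\be .
\]
Thus $z$ is the current separation of two agents. The displacements that preserve order form the closed convex set
\[
K=\{w\in H:\ X^0+w\text{ is nondecreasing in $m$ for a.e.\ }\sigma\}.
\]
Away from collisions one has $\dot V=-\int\phi(z)\,\delta V\dd\PP'$. Formally this integrates to $\dot w=V^0-\nabla E_\phi(w)$, where
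\begin{equation}\label{e:E}
\begin{gathered}
E_\phi(w)=\frac12\iint G_\phi(\delta a,\delta w)=\iint\int_0^\infty(\delta w-r)_+\,\phi(\delta a+r\be)\dd r,\\
G_\phi(b,h)=\int_0^h(h-r)\,\phi(b+r\be)\dd r\in[0,\infty].
\end{gathered}
\end{equation}
For every even Borel $\phi\ge0$, the functional $E_\phi$ is convex, lower semicontinuous, and zero at $w=0$.

\begin{definition}\label{d:entropic}
An \emph{entropic flow} is a Lipschitz curve $w:[0,\infty)\to K$ with $w(0)=0$ such that, for a.e.\ $t$, $E_\phi(w)<\infty$ and
\begin{equation}\label{e:VI}
\langle V^0-\dot w,\,v-w\rangle\le E_\phi(v)-E_\phi(w)\qquad\text{for all }v\in K.
\end{equation}
\end{definition}

\subsubsection{Assumptions on the communication protocol}
We always assume that $\phi:\R^d\to[0,\infty)$ is even and Borel. Its value at the origin plays no role. Each theorem says which of the following conditions it needs.
\begin{enumerate}
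\item[(W)] $\sup_{b\in\R^d}\int_0^1\phi(b+r\be)\dd r<\infty$.
\item[(L)] $\phi(z)\le\overline\phi(|z|)$ for $z\ne0$, where $\overline\phi$ is nonincreasing and $\Lambda(\e):=\int_0^\e r^2\overline\phi(r)\dd r<\infty$.
\item[(P$_s$)] $\phi$ is bounded on $\{|z|\ge1\}$, and $C^{-1}|z|^{-s}\le\phi(z)\le C|z|^{-s}$ for $0<|z|\le1$.
\end{enumerate}
The protocols for which \cite{AL} solves \eqref{e:uni} satisfy both (W) and (L).

\subsection{Notation and general preliminaries}\label{ss:prelim}
Integrals with no measure indicated are over $\Omega$ or $\Omega^2$. We write $\|\cdot\|$ for the norm of $H$, $\|\cdot\|_1$ for that of $L^1(\Omega)$, and $\clip(r)=\min\{r_+,1\}$. We use two truncations of the protocol:
\[
\phi_N=\min\{\phi,N\},\qquad \phi^\eta(z)=\phi(z)\clip(2|z|/\eta-1).
\]

If $P$ is a probability measure on $\R$ with distribution function $F$, then
\begin{equation}\label{e:rank}
(P\otimes P)\{(c,c'):c>c',\ F(c)-F(c')\le\theta\}\le\theta .
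\end{equation}
Indeed, for fixed $c'$ the admissible $c$ form an increasing union of intervals $(c',c]$ of measure at most $\theta$.

We recall the following from \cite[Chapter III]{Bz} and \cite{CL}. Let $\cE:H\to[0,\infty]$ be convex and lower semicontinuous, with $\cE(0)=0$, and let $V^0\in H$. The problem $\dot w+\partial\cE(w)\ni V^0$, $w(0)=0$ has a unique Lipschitz solution. It satisfies $\|\dot w\|\le\|V^0\|$, and for every $t\ge0$ we have $\partial\cE(w(t))\ne\emptyset$ and
\begin{equation}\label{e:EDI}
\int_0^t\|\dot w\|^2+\cE(w(t))=\langle V^0,w(t)\rangle\le t\|V^0\|^2 .
\end{equation}
Let $\cM_\lambda(f)$ be the minimum of $\lambda\cE+\frac12\|\cdot-f\|^2$, and $J_\lambda f$ the minimizer. The map $J_\lambda$ is nonexpansive. The $i$th iterate of $f\mapsto J_{t/i}(f+\frac tiV^0)$, started at $0$, is within $2t\|V^0\|/\sqrt i$ of $w(t)$.

\section{Uniqueness and stability}\label{s:unique}

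\begin{theorem}\label{t:flow}
Let $\phi\ge0$ be even and Borel, and let $(\rho^0,u^0)$ be any datum.
\begin{enumerate}
\item[(a)] There is exactly one entropic flow. Each $w(t)$ is a function of $a$, and this function does not depend on the labelling.
\item[(b)] Let $\rho(t)$ be the law of $(X(t),Y)$. There is a Borel function $u$ with $V=u(X,Y,t)$ a.e., and $(\rho,u)$ solves the continuity equation.
\item[(c)] The entropic flows $w_N$ for the protocols $\phi_N$ converge to $w$ in $H^1(0,T;H)$ for every $T$, and $E_{\phi_N}(w_N(t))\to E_\phi(w(t))$ for every $t$.
\end{enumerate}
\end{theorem}

We call $(\rho,u)$ the \emph{entropic solution}. To compare with \cite{AL}, suppose that (W) holds, that $\rho^0$ has compact support, and that $u^0$ is bounded. In the canonical labelling, set
\[
M(x,y,t)=\int_0^1 1_{\{X(m,y,t)\le x\}}\dd m,\qquad \psi^0=V^0+(\Phi*\rho^0)(a),\qquad A(m,y)=\int_0^m\psi^0(\wt m,y)\dd\wt m .
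\]
Given a second such datum, marked by tildes, and a $W_1$-optimal coupling $\pi$ of $\nu$ and $\wt\nu$, define
\[
\cD(t)=\int\|M(\cdot,y,t)-\wt M(\cdot,\wt y,t)\|_{L^1(\R)}\dd\pi,\qquad
\cA_\gamma=\int[A(\cdot,y)-\wt A(\cdot,\wt y)]_{C^{0,\gamma}}\dd\pi .
\]
Define $\cA_{BV}\le\cA_1$ in the same way, with the total variation in place of the H\"older seminorm.

\begin{theorem}\label{t:stab}
Assume \textup{(W)}, and consider data with compact support and bounded velocity.
\begin{enumerate}
\item[(a)] $M$ is the entropy solution, in the sense of \cite[Definition 1.4]{AL}, of $\partial_tM+\partial_xA(M,y)=(\Phi*\rho)\,\partial_xM$.
\item[(b)] Suppose $|X|,|\wt X|\le R$ on $[0,T]$. If $\nu\ne\wt\nu$, suppose that $|\Phi(x,y)-\Phi(x,\wt y)|\le(|x|+1)\varpi(|y-\wt y|)$ for a concave modulus of continuity $\varpi$; otherwise put $\varpi=0$. Then for $0\le t\le t+\tau\le T$ and $\gamma\in[0,1)$,
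\begin{multline*}
\cD(t+\tau)\le\cD(t)+2(2R+1)\,\tau\,\varpi(W_1(\nu,\wt\nu))\\
+\min\Big\{\tau\cA_{BV},\ 2\tau\cA_\gamma+3\big(R^{1-\gamma}\tau\cA_\gamma\big)^{\frac1{2-\gamma}}\Big\}.
\end{multline*}
\end{enumerate}
\end{theorem}

\subsection{Two lemmas}
The first lemma is a variant of the standard convergence theorem for gradient flows.

\begin{lemma}\label{l:conv}
Let $\cE_n,\cE$ be as in Section \ref{ss:prelim}, and let $V^0_n\to V^0$ in $H$. Let $H_0$ be a closed subspace that contains $V^0$ and is invariant under every $J_\lambda$. Assume that
\begin{enumerate}
\item[(i)] $\liminf\cE_n(v_n)\ge\cE(v)$ whenever $v_n\rightharpoonup v$;
\item[(ii)] $\limsup\cM_{n,\lambda}(f)\le\cM_\lambda(f)$ for all $f\in H_0$ and $\lambda>0$.
\end{enumerate}
Then $\cM_{n,\lambda}\to\cM_\lambda$ on $H_0$, $w_n\to w$ in $H^1(0,T;H)$, and $\cE_n(w_n(t))\to\cE(w(t))$ for all $t$.
\end{lemma}

\begin{proof}
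For $f\in H_0$, the points $g_n=J_{n,\lambda}f$ are bounded by $\|f\|$. By (i) and (ii), every weak limit point $g$ satisfies $\lambda\cE(g)+\frac12\|g-f\|^2\le\cM_\lambda(f)$. So $g=J_\lambda f$, the minimum values converge, and $\|g_n-f\|\to\|g-f\|$. Hence $g_n\to g$ strongly.

By nonexpansiveness the iterates in Section \ref{ss:prelim} converge. Therefore $w_n(t)\to w(t)$ for each $t$, and $\dot w_n\rightharpoonup\dot w$ in $L^2(0,T;H)$. In the identity \eqref{e:EDI}, the right side converges and both terms on the left are lower semicontinuous. So both terms converge.
\end{proof}

For $w\in K$, a \emph{cluster} is a maximal interval of positive length on which $X(\cdot,\sigma)$ is constant. We call $\xi\in H$ \emph{normal at $w$} if $\langle\xi,v-w\rangle\le0$ for all $v\in K$. The next lemma is the slicewise form of a fact from \cite{NS,BGSW}.

\begin{lemma}\label{l:normal}
If $\xi$ is normal at $w$ and $f\in H$ is nondecreasing in $m$ on each cluster, then $\langle\xi,f\rangle\le0$. In particular, $\xi$ is orthogonal to all functions of $(X,Y)$ in $H$.
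\end{lemma}

\begin{proof}
Test with $v=w\pm1_{S_0}(\sigma)g(X)$, where $S_0\subset S$ and $g$ ranges over a countable family of bounded $1$-Lipschitz functions that determines measures. For a.e.\ $\sigma$, the image of $\xi\dd m$ under $X(\cdot,\sigma)$ is then zero. So $\xi$ vanishes a.e.\ outside the clusters and has mean zero on each of them. Testing with $v=w-1_{S_0}1_{\{m<m_0\}}$ shows that $\Xi=\int_0^m\xi\ge0$. Since $\Xi$ vanishes at the ends of each cluster $I$, we get $\int_I\xi f\dd m=-\int_I\Xi\dd f\le0$ for bounded $f$. The general case follows by truncation.
\end{proof}

\subsection{Proof of Theorem \ref{t:flow}}
Let $\cE=E_\phi$ on $K$ and $\cE=\infty$ elsewhere. Then \eqref{e:VI} reads $\dot w+\partial\cE(w)\ni V^0$, which has a unique solution.

Let $\Pi$ be conditional expectation given $a$, and put $H_0=\Pi H\cong L^2(\rho^0)$. Jensen's inequality gives $E_\phi(\Pi v)\le E_\phi(v)$. Also $\Pi K\subset K$, because $\Pi$ first averages over $\sigma$ with $Y$ fixed and then over the clusters of $X^0$, and both operations preserve monotonicity. Hence $H_0$ is invariant under $J_\lambda$. Moreover, the flow of $\cE|_{H_0}$ satisfies \eqref{e:VI} for all $v\in K$, since the left side is unchanged when $v$ is replaced by $\Pi v$. The restricted problem on $L^2(\rho^0)$ does not involve the labelling. This proves (a).

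For $m<m'$, the function $t\mapsto X(m',\sigma,t)-X(m,\sigma,t)$ is nonnegative, so its derivative vanishes a.e.\ on its zero set. Thus $V(t)$ is constant on clusters for a.e.\ $t$. In the canonical labelling, $V$ therefore equals its conditional expectation given $(X,Y,t)$, which defines $u$. Differentiating $\int\zeta(X,Y,t)$ gives the continuity equation. This proves (b).

Since $E_{\phi_N}\uparrow E_\phi$, Lemma \ref{l:conv} applies with the subspace $H$ itself, and gives (c). \qed

\subsection{The equation of motion under \textup{(W)}}
If (W) holds, then $|\int_0^h\phi(b+r\be)\dd r|\le C(1+|h|)$. So $E_\phi$ is finite and G\^ateaux differentiable on $H$, and \eqref{e:VI} becomes
\begin{equation}\label{e:motion}
V=V^0-\int\Psi\dd\PP'-\xi,\qquad \Psi=\int_0^{\delta w}\phi(\delta a+r\be)\dd r,\qquad \xi(t)\text{ normal at }w(t).
\end{equation}
The function $\Psi$ is antisymmetric in $(\omega,\omega')$. For $\tau>0$ put
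\[
V_\tau(t)=\frac{w(t+\tau)-w(t)}\tau,\qquad j_\tau(t)=\frac{\Psi(t+\tau)-\Psi(t)}\tau .
\]
Then $j_\tau\,\delta V_\tau\ge0$, and $j_\tau=0$ wherever $\delta V_\tau=0$. Also, $V_\tau(t)$ is nondecreasing on the clusters of $X(t)$ and nonincreasing on those of $X(t+\tau)$. By Lemma \ref{l:normal}, for a.e.\ $t$ and every nondecreasing $\beta$ of at most linear growth,
\begin{equation}\label{e:diff}
\langle\dot V_\tau,\beta(V_\tau)\rangle\le-\frac12\iint|j_\tau|\,|\delta\beta(V_\tau)| .
\end{equation}

\subsection{Proof of Theorem \ref{t:stab}}
\step{Step 1: The entropy inequality.}
If $V^0\le c$, then \eqref{e:motion} and Lemma \ref{l:normal} give $\langle V-c,(w-ct)_+\rangle\le0$, so $w\le ct$. The lower bound is similar. Thus $X$ is bounded on bounded time intervals, and $M$ has the required monotonicity, support and time continuity. With $B=(\Phi*\rho)(X,Y)=\int\Phi(\delta X,\delta Y)\dd\PP'$, equation \eqref{e:motion} reads $V=\psi^0-B-\xi$.

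Fix $\alpha\in[0,1]$; other values give the same inequalities as the endpoints. Put $\chi=\sgn(m-\alpha)$ and $Q=\sgn(M-\alpha)(A(M,y)-A(\alpha,y))$. Then
\[
|M-\alpha|=\alpha+\int_0^1\chi\,1_{\{X\le x\}}\dd m,\qquad Q=A(\alpha,y)+\int_0^1\chi\,\psi^0\,1_{\{X\le x\}}\dd m .
\]
For $0\le\zeta\in C_c^\infty(\R^d\times(0,\infty))$ it follows that
\begin{multline*}
\iiint\big[|M-\alpha|\,\partial_t\zeta+Q\,\partial_x\zeta+\zeta\,(\Phi*\rho)\,\partial_x|M-\alpha|\big]\dd x\dd\nu\dd t\\
=\int\langle V-\psi^0+B,\chi\,\zeta(X,Y,t)\rangle\dd t=-\int\langle\xi,\chi\,\zeta(X,Y,t)\rangle\dd t .
\end{multline*}
This is nonnegative by Lemma \ref{l:normal}. Entropy solutions are unique by \cite[Theorem 2.1]{AL}, so (a) holds.

\step{Step 2: Stability.}
Label both data over $(\R^{d-1}\times\R^{d-1},\pi)$ and put $e=X-\wt X$, so that $\cD=\|e\|_1$. For $\Delta>0$, let $\beta(r)=\max\{-1,\min\{r/\Delta,1\}\}$ and $\mathcal H(r)=\int_0^r\beta$. Then $|r|-\Delta/2\le\mathcal H(r)\le|r|$.

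Lemma \ref{l:normal} gives $\langle\xi-\wt\xi,\beta(e)\rangle\ge0$. Since $\Phi$ is odd and nondecreasing in $x$,
\[
\iint\big[\Phi(\delta X,\delta Y)-\Phi(\delta\wt X,\delta Y)\big]\beta(e)=\frac12\iint\big[\Phi(\delta X,\delta Y)-\Phi(\delta\wt X,\delta Y)\big]\,\delta\beta(e)\ge0 .
\]
The rest of $\langle B-\wt B,\beta(e)\rangle$ is bounded in size by $(2R+1)\iint\varpi(|\delta Y-\delta\wt Y|)$. By concavity of $\varpi$,
\[
\frac{\mathrm d}{\mathrm dt}\int\mathcal H(e)\le\langle\psi^0-\wt\psi^0,\beta(e)\rangle+2(2R+1)\varpi(W_1(\nu,\wt\nu)).
\]
The first term on the right is at most $\cA_{BV}$. Letting $\Delta\to0$ gives the first bound.

For the second bound, fix $\sigma$. The function $g=\beta(e(\cdot,\sigma))$ has variation at most $4R/\Delta$. Let $n(c)$ be the number of intervals making up $\{g>c\}$ for $c>0$, or $\{g<c\}$ for $c<0$. The coarea formula gives $\int_{-1}^1n(c)\dd c\le1+2R/\Delta$. Any $n$ disjoint subintervals of $(0,1)$ satisfy $\sum|I|^\gamma\le n^{1-\gamma}$. The layer cake formula and Jensen's inequality now give
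\[
\int_0^1(\psi^0-\wt\psi^0)\,g\dd m\le[A-\wt A]_{C^{0,\gamma}}\int_{-1}^1n(c)^{1-\gamma}\dd c\le2[A-\wt A]_{C^{0,\gamma}}\big(1+(R/\Delta)^{1-\gamma}\big).
\]
Integrate in $\sigma$ and in time. As in \cite{BP,AL}, balance the errors by choosing $\Delta=(R^{1-\gamma}\tau\cA_\gamma)^{1/(2-\gamma)}$, or let $\Delta\to0$ if this is zero. \qed

\section{Weak solutions of the unidirectional Euler Alignment system}\label{s:weak}

\begin{theorem}\label{t:weak}
Let $\rho^0$ be a probability measure on $\R^d$, and let $u^0\in L^2(\rho^0)$. Assume either
\begin{enumerate}
\item[(a)] condition \textup{(L)}, or
\item[(b)] condition \textup{(P$_s$)} with $s>2$, and $\iint_{\bx\ne\bx'}|\bx-\bx'|^{2-s}\dd\rho^0\dd\rho^0<\infty$.
\end{enumerate}
Then the entropic solution is a weak solution of \eqref{e:uni}. In case \textup{(a)}, there is an absolute constant $C$ such that for all $T,\e>0$,
\begin{equation}\label{e:near}
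\cN(\e):=\int_0^T\!\!\iint_{|z|\le\e}\phi(z)\,|\delta V|\,|z|\dd t\le C\|V^0\|\,\big(T\Lambda(\e)\big)^{1/3}.
\end{equation}
\end{theorem}

\begin{proof}
We first treat bounded protocols. We then bound the contribution of nearby pairs uniformly in the truncation, and pass to the limit.

\step{Step 1: Bounded protocols.}
If $\phi$ is bounded, the change of variables formula for absolutely continuous functions gives $j:=\dot\Psi=\phi(z)\,\delta V$. As $\tau\to0$ we have $j_\tau\to j$ and $V_\tau\to V$ in $L^2$, locally in time. Since $\|V_\tau(0)\|\le\|V^0\|$, taking $\beta(r)=r$ in \eqref{e:diff} gives \eqref{e:energy}.

For a test function $\zeta$, put $Z=\zeta(X,Y,t)$. By Theorem \ref{t:flow}(b), $\dot Z$ is a function of $(X,Y,t)$, so it is orthogonal to $\xi$. Pair \eqref{e:motion} with $\dot Z$ and integrate by parts in time:
\begin{equation}\label{e:momL}
\int_0^\infty\langle V,\dot Z\rangle\dd t+\langle V^0,Z(0)\rangle=-\frac12\int_0^\infty\!\!\iint\Psi\,\delta\dot Z\dd t=\frac12\int_0^\infty\!\!\iint\phi(z)\,\delta V\,\delta Z\dd t .
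\end{equation}
This is \eqref{e:mom}.

\step{Step 2: The rank estimate.}
Let $\phi$ be bounded and satisfy (L). Define the rank $q=\int\sgn(\delta V_\tau)\dd\PP'$. At each time, $q$ is a bounded nondecreasing function of $V_\tau$. So \eqref{e:diff} gives
\[
\frac{\mathrm d}{\mathrm dt}\iint|\delta V_\tau|=2\langle\dot V_\tau,q\rangle\le-\iint|j_\tau||\delta q|,
\qquad\text{and hence}\qquad \int_0^T\!\!\iint|j_\tau||\delta q|\dd t\le2\|V^0\| .
\]
For $\lambda>0$, let $\mathcal S=\{\delta V_\tau\ne0,\ \lambda|\delta q|<|z|\le\e\}$. Then
\begin{equation}\label{e:split}
\int_0^T\!\!\iint_{|z|\le\e}|j_\tau||z|\dd t\le2\lambda\|V^0\|+\int_0^T\!\!\iint_{\mathcal S}|j_\tau||z|\dd t .
\end{equation}
If $F$ is the distribution function of $V_\tau(t)$, then $|\delta q|\ge|\delta F(V_\tau)|$. By \eqref{e:rank}, at each time the set $\mathcal S\cap\{|z|\le r\}$ has measure at most $2r/\lambda$. Summing over the shells between the radii $r_i=2^{-i}\e$, we get
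\[
\iint_{\mathcal S}\phi(z)|z|^2\le\frac2\lambda\sum_{i\ge0}r_i^3\,\overline\phi(r_{i+1})\le\frac{C\Lambda(\e)}\lambda .
\]
Replacing $j_\tau$ by $j$ on both sides of \eqref{e:split} costs $o(1)$ as $\tau\to0$. The Cauchy--Schwarz inequality and \eqref{e:energy} then give
\[
\cN(\e)\le2\lambda\|V^0\|+\|V^0\|\big(CT\Lambda(\e)/\lambda\big)^{1/2}.
\]
Optimizing in $\lambda$ proves \eqref{e:near} for bounded $\phi$.

\step{Step 3: Uniform smallness near the diagonal.}
Return to the given $\phi$, and use the subscript $N$ for the flow with protocol $\phi_N$. We claim that
\begin{equation}\label{e:tight}
\lim_{\e\to0}\limsup_{N\to\infty}\cN_N(\e)=0 .
\end{equation}
In case (a) this follows from Step 2. In case (b) we propagate the Riesz energy, as was done for particles in \cite{CCMP}, and then rule out its concentration.

Put $G_N=G_{\phi_N}(\delta a,\delta w_N)$ and $G=G_\phi(\delta a,\delta w)$. If $0<|z_N|\le\frac12$, then $\delta a\ne0$ by Theorem \ref{t:flow}(a), and
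\begin{equation}\label{e:riesz}
\phi_N(z_N)|z_N|^2\le C\big(|\delta a|^{2-s}+G_N\big).
\end{equation}
Indeed, if $|\delta w_N|\le|z_N|/2$, then $|\delta a|\le\frac32|z_N|$ and the first term suffices. Otherwise, for one choice of sign, $G_N\ge\int_0^{|z_N|/2}r\,\phi_N(z_N\pm r\be)\dd r\ge c\,\phi_N(z_N)|z_N|^2$.

Fix $t$. Along any subsequence for which $w_N(t)\to w(t)$ a.e., we have $\liminf G_N\ge G$. Also $\iint G_N\to\iint G<\infty$ by Theorem \ref{t:flow}(c). Hence $G_N\to G$ in $L^1(\Omega^2)$, and \eqref{e:riesz} gives
\[
\limsup_{N\to\infty}\iint_{|z_N|\le\e}\phi_N(z_N)|z_N|^2\le C\iint_{\delta a\ne0,\ |z|\le2\e}\big(|\delta a|^{2-s}+G\big).
\]
The set $\{\delta a\ne0,\ z=0\}$ is null, because $G=\infty$ there. So the right side tends to zero with $\e$. By \eqref{e:EDI}, all these integrals are bounded uniformly in $N$ and $t\le T$. Integrating in time, and using the Cauchy--Schwarz inequality with \eqref{e:energy}, we obtain \eqref{e:tight}.

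\step{Step 4: Passage to the limit.}
For every bounded Borel function $k$ on $\R^d$,
\begin{equation}\label{e:weakconv}
k(z_N)\,\delta V_N\rightharpoonup k(z)\,\delta V\qquad\text{in }L^2((0,T)\times\Omega^2).
\end{equation}
Indeed, the left side is bounded in $L^2$. It is the time derivative of $\int_0^{\delta w_N}k(\delta a+r\be)\dd r$, which converges in $L^2$.

Apply \eqref{e:weakconv} with $k=\sqrt{\phi_{N'}}$ and with $k=\phi_{N'}|z|1_{\{|z|\le\e\}}$, and let $N'\to\infty$. Weak lower semicontinuity of norms gives \eqref{e:energy} and $\cN(\e)\le\liminf\cN_N(\e)$. This proves \eqref{e:near} in case (a). In both cases, the right side of \eqref{e:mom} converges absolutely.

Finally, consider \eqref{e:momL} for $\phi_N$. The left side converges, because $V_N\to V$ strongly. On the right, the part with $|z_N|>\e$ converges by \eqref{e:weakconv} with $k=\phi1_{\{|z|>\e\}}$, since $Z_N\to Z$ strongly. The remaining part is at most $\|\nabla\zeta\|_\infty\cN_N(\e)$. Now \eqref{e:tight} gives \eqref{e:mom}.
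\end{proof}

\section{Continuous dependence and the particle approximation}\label{s:cont}

We say that data $(\rho^0_n,u^0_n)$ \emph{converge} to $(\rho^0,u^0)$ if they have labellings over a common $(S,\pi)$ such that $a_n\to a$ in measure and $V_n^0\to V^0$ in $H$. Like $\cD$, this compares slices along a coupling of the transverse measures. When $d=1$, it amounts to narrow convergence of density and momentum together with convergence of the kinetic energy.

\begin{theorem}\label{t:cont}
Let $\phi$ be continuous away from the origin and satisfy \textup{(P$_s$)} with $0\le s<3$. If the data converge, then the entropic flows converge in $H^1(0,T;H)$ for every $T$. In particular, $\rho_n(t)\to\rho(t)$ narrowly for each $t$, and $\rho_nu_n\to\rho u$ and $\rho_nu_n^2\to\rho u^2$ narrowly on $\R^d\times[0,T]$.
\end{theorem}

No bound on Riesz energies, or on the distances between agents, is assumed. The consequences for particles are given in Section \ref{ss:particles}.

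To verify hypothesis (ii) of Lemma \ref{l:conv}, we need competitors whose energy at small scales is small, even though $\rho^0_n$ may be very concentrated. We will see in \eqref{e:onesided} that only pairs ordered in the same way as the minimizer $g$ have to be counted. We therefore let the competitor decrease with the local rank of $g$, which removes most of those pairs.

\subsection{Construction of competitors}
Call $\zeta:\R^d\to\R$ \emph{ordered} if $x+\zeta(x,y)$ is nondecreasing in $x$.

\begin{lemma}\label{l:density}
Every bounded $w\in K$ that is a function of $a$ is an $L^1$ limit of functions $\zeta(a)$, with $\zeta$ bounded, Lipschitz and ordered.
\end{lemma}

\begin{proof}
Let $|w|\le L$. On one slice, use Lusin's theorem to restrict $w$ to a compact set of nearly full measure on which it is continuous and ordered. Extend it affinely across the gaps and by constants at the ends, and mollify. This approximates $w$ in $L^1(\rho^0_y)$ by ordered Lipschitz functions of $x$ bounded by $L$.

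These functions can be taken from a fixed countable family $(\zeta_i)$, dense for locally uniform convergence. So $w$ is approximated in $L^1(\rho^0)$ by sums $\sum1_{S_i}(y)\zeta_i(x)$ over finite Borel partitions $(S_i)$. Replace $(1_{S_i})$ by a Lipschitz partition of unity that is close to it in $L^1(\nu)$.
\end{proof}

\begin{lemma}\label{l:competitor}
Let $0\le s<3$ and $0<10\sqrt d\,\e\le\eta$. Put $k_{\e,\eta}(z)=\max\{|z|,\e\}^{-s}(4-|z|/\eta)_+$. Let $a:\Omega\to\R^d$, $w:\Omega\to[-L,L]$ and $g:\Omega\to\R$ be any measurable maps. There is a Borel function $\cV:\R^d\times\R\to[-L,L]$, ordered in its first argument and nonincreasing in its second, such that $v=\cV(a,g)$ satisfies
\begin{equation}\label{e:comp1}
\|v-w\|_1\le C\big(\|w-\zeta(a)\|_1+\e[\zeta]_{\rm Lip}\big)
\end{equation}
for every bounded, Lipschitz, ordered $\zeta$, and
\begin{equation}\label{e:comp2}
\iint_{g>g'}\int_0^\infty(\delta v-r)_+\,\varrho^{-s}1_{\{\varrho\le\eta\}}\dd r\le CE_{k_{\e,\eta}}(w),\qquad \varrho=|\delta a+r\be| .
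\end{equation}
The constant $C$ depends only on $d$ and $s$.
\end{lemma}

\begin{proof}
We represent displacements by their subgraphs, a device also used for convex pair energies in \cite{Is}. On $\Omega\times\R$, let $\mu=\PP\otimes\mathrm dh$ and $p(\omega,h)=a(\omega)+h\be$. If $\Gamma(h)\in[0,1]$ equals $1$ for $h<-L$ and $0$ for $h\ge L$, its \emph{height} is $-L+\int_{-L}^\infty\Gamma\dd h$. Two such functions $\Gamma_1,\Gamma_2$, with heights $v_1,v_2$, satisfy
\begin{equation}\label{e:height}
v_1-v_2-r=\int\big(\Gamma_1(h)-\Gamma_2(h-r)\big)\dd h .
\end{equation}
For a kernel $k\ge0$ and sets $U_1,U_2\subset\Omega\times\R$, define
\[
I_k(U_1,U_2)=\int_{U_1}\int_{U_2^c}1_{\{h>h'\}}\,k(p-p')\dd\mu'\dd\mu .
\]
If the indicators of $U_1,U_2$ have heights $v_1,v_2:\Omega\to\R$, then \eqref{e:height} gives
\begin{equation}\label{e:lift}
\iint\int_0^\infty(v_1-v_2'-r)_+\,k(\delta a+r\be)\dd r\le I_k(U_1,U_2),
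\end{equation}
with equality when $U_i=\{h<v_i\}$. Let $U=\{h<w\}$, so that $I_k(U,U)=E_k(w)$.

\step{Step 1: Upper and lower barriers.}
For $c\in\e\mathbb Z^d$, let $Q_c=\{p\in\R^d:|p-c|_\infty\le5\e\}$, and let $\wh Q_c=p^{-1}(Q_c)\subset\Omega\times\R$. These sets have finite measure and bounded overlap. Choose $h_c\in[-L,L]$ so that $U_c=\{h<h_c\}$ satisfies
\begin{equation}\label{e:balance}
\mu(\wh Q_c\cap U_c)=\mu(\wh Q_c\cap U).
\end{equation}
For $\theta\in[1,5]$, put $h^\theta(p)=\max\{h_c:|p-c|_\infty\le\theta\e\}$. For $b\in\R^d$, let $Z^\theta(b)$ be the height of $h\mapsto1_{\{h<h^\theta(b+h\be)\}}$. We have $h^\theta(p)\le h^{\theta'}(p')$ whenever $|p-p'|\le(\theta'-\theta)\e$. So \eqref{e:height} gives
\begin{equation}\label{e:room}
Z^\theta(b)-r\le Z^{\theta'}(b')\qquad\text{if }r\ge0\text{ and }|b+r\be-b'|\le(\theta'-\theta)\e .
\end{equation}
The barriers are $w^-=Z^1(a)\le w^+=Z^5(a)$. They are the heights of $U^-=\{h<h^1(p)\}$ and $U^+=\{h<h^5(p)\}$. At every point, the indicator of $U^\pm$ agrees with that of $U_c$ for some $c$ with $p\in Q_c$. Hence
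\begin{equation}\label{e:mis}
\|w^\pm-w\|_1\le\sum_c\mu\big(\wh Q_c\cap(U_c\triangle U)\big).
\end{equation}

By \eqref{e:balance}, the two halves of $\wh Q_c\cap(U_c\triangle U)$ have equal measure. For any $\bar h$, the set $\{h<\bar h\}\triangle U$ contains one of these halves. Take $\bar h$ to be a zero of the nondecreasing function $h\mapsto h-\zeta(c-h\be)$. On $\wh Q_c$ we have $|\zeta(c-h\be)-\zeta(a)|\le C\e[\zeta]_{\rm Lip}$, so
\[
\wh Q_c\cap\big(\{h<\bar h\}\triangle U\big)\subset\big\{|h-\zeta(a)|\le|w-\zeta(a)|+C\e[\zeta]_{\rm Lip}\big\}.
\]
By \eqref{e:mis} and bounded overlap, \eqref{e:comp1} holds for every $v$ with $w^-\le v\le w^+$.

\step{Step 2: Scales between $\e$ and $\eta$.}
Let $k(z)=\max\{|z|,\e\}^{-s}1_{\{|z|\le\eta\}}$. Among subsets of $\wh Q_c$ of the same measure, $\wh Q_c\cap U_c$ minimizes the integral of any nondecreasing function of $h$. Likewise $\wh Q_{c'}\setminus U_{c'}$ minimizes that of any nonincreasing function. By \eqref{e:balance},
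\[
\int_{\wh Q_c\cap U_c}\int_{\wh Q_{c'}\setminus U_{c'}}1_{\{h>h'\}}\dd\mu'\dd\mu\le\int_{\wh Q_c\cap U}\int_{\wh Q_{c'}\setminus U}1_{\{h>h'\}}\dd\mu'\dd\mu .
\]
The set $Q_c-Q_{c'}$ has diameter $20\sqrt d\,\e\le2\eta$, so on it $\sup k\le C\inf k_{\e,\eta}$. Summing over $c,c'$ gives $I_k(U^+,U^-)\le CE_{k_{\e,\eta}}(w)$. By \eqref{e:lift},
\begin{equation}\label{e:mid}
I_k\big(\{h<w^+\},\{h<w^-\}\big)=\iint\int_0^\infty\big(w^+-(w^-)'-r\big)_+k(\delta a+r\be)\dd r\le CE_{k_{\e,\eta}}(w).
\end{equation}
This bounds the part of \eqref{e:comp2} with $\varrho>\e$, for every $v$ between the barriers.

It also bounds the gap $\cB=\{w^-\le h<w^+\}$. Let $\ell_c(\omega)$ be the length of $\{h:(\omega,h)\in\cB\cap\wh Q_c\}$, and put $\mu_c=\int\ell_c$. Half of the pairs in $(\cB\cap\wh Q_c)^2$ have $h>h'$, and $k(p-p')\ge C^{-1}\e^{-s}$ on that set. So \eqref{e:mid} gives
\begin{equation}\label{e:gap}
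\e^{-s}\sum_c\mu_c^2\le CE_{k_{\e,\eta}}(w).
\end{equation}

\step{Step 3: Definition of $\cV$.}
Let $F_c(\gamma)=\mu_c^{-1}\int\ell_c1_{\{g\le\gamma\}}$, with $F_c=0$ if $\mu_c=0$. Let $(\chi_c)$ be a partition of unity on $\R^d$, with $\chi_c$ supported in $\{|p-c|_\infty\le\e\}$ and $C/\e$-Lipschitz. Define
\[
q(p,\gamma)=\sum_c\chi_c(p)F_c(\gamma)\in[0,1],\qquad D(b,h)=\inf\big(\{\theta\in[1,5]:h<Z^\theta(b)\}\cup\{5\}\big),
\]
\[
\Gamma(b,\gamma,h)=\clip\big(4-D(b,h)-q(b+h\be,\gamma)\big).
\]
Let $\cV(b,\gamma)$ be the height of $\Gamma(b,\gamma,\cdot)$. We have $D=1$ for $h<Z^1(b)$ and $D=5$ for $h\ge Z^5(b)$. Hence $Z^1\le\cV\le Z^5$, and $v$ lies between the barriers. Clearly $\cV$ is nonincreasing in $\gamma$. By \eqref{e:room},
\begin{equation}\label{e:D}
D(b',h-r)\le D(b,h)+|b+r\be-b'|/\e\qquad\text{for }r\ge0 .
\end{equation}
Taking $b'=b+r\be$ gives $\Gamma(b,\gamma,h)\le\Gamma(b+r\be,\gamma,h-r)$. By \eqref{e:height}, $\cV(\cdot,\gamma)$ is ordered.

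\step{Step 4: Scales below $\e$.}
Fix $\omega,\omega'$ with $g>g'$, an integer $i\ge0$, and $r>0$ with $2^{-i-1}\e<\varrho\le2^{-i}\e$. Write $\Gamma=\Gamma(a,g,h)$ and $\Gamma'=\Gamma(a',g',h-r)$, and define $D,D',p,p'$ in the same way. Then $|p-p'|=\varrho$. By \eqref{e:D} and the Lipschitz bound on $q$,
\[
\Gamma-\Gamma'\le\Big(C_02^{-i}-\sum_c\chi_c(p)\big(F_c(g)-F_c(g')\big)\Big)_+ .
\]
Suppose $\Gamma>\Gamma'$. Then $D<4$ and $D'>2$. Since $D'\le D+1$, both $D$ and $D'$ lie in $(1,5)$. So $(\omega,h)$ and $(\omega',h-r)$ both lie in $\cB$. Moreover, some $c$ with $\chi_c(p)>0$ satisfies $F_c(g)-F_c(g')\le C_02^{-i}$, and for this $c$ we have $p,p'\in Q_c$. Therefore \eqref{e:height} gives
\[
\delta v-r\le C_02^{-i}\Sigma,\qquad\text{where}\quad \Sigma=\sum_c\alpha_c,\quad \alpha_c=\min\{\ell_c,\ell_c'\}\,1_{\{F_c(g)-F_c(g')\le C_02^{-i}\}} .
\]
The number $\Sigma$ does not depend on $r$. So the set of $r$ in the $i$th shell with $\delta v-r>0$ has length at most $C2^{-i}\min\{\e,\Sigma\}$. The shell thus contributes at most
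\[
C(2^{-i}\e)^{-s}\,4^{-i}\,\Sigma\min\{\e,\Sigma\}
\]
to the inner integral in \eqref{e:comp2}.

Each section of $\cB$ is an interval. Hence $\ell_c,\ell_c'\in\{0,10\e\}$ unless $Q_c$ contains one of the four points $a+w^\pm\be$, $(a+w^\pm\be)'$. So $\alpha_c\in\{0,10\e\}$ for all but $C$ indices, and $\alpha_c\le10\e$ always. It follows that $\Sigma\min\{\e,\Sigma\}\le C\sum_c\alpha_c^2$: bound the minimum by $\e$ if some $\alpha_c=10\e$, and by $\Sigma$ otherwise.

Finally, apply \eqref{e:rank} to the law of $g$ under $\mu_c^{-1}\ell_c\PP$. This gives $\iint_{g>g'}\alpha_c^2\le C_02^{-i}\mu_c^2$. The part of \eqref{e:comp2} with $\varrho\le\e$ is therefore at most
\[
C\sum_{i\ge0}2^{i(s-3)}\ \e^{-s}\sum_c\mu_c^2 .
\]
The series converges because $s<3$, and \eqref{e:gap} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:cont}}
We apply Lemma \ref{l:conv}, with $H_0$ the space of functions of $a$. Write $E^n_k$ and $K_n$ for the objects built from $a_n$. We may assume that $a_n\to a$ a.e. If $k$ is bounded and continuous, dominated convergence gives $E_k^n(v)\to E_k(v)$ and $\nabla E_k^n(v)\to\nabla E_k(v)$ in $H$, for each fixed $v\in H$.

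\step{Step 1: The lower bound.}
Let $v_n\rightharpoonup v$ with $v_n\in K_n$. By Mazur's lemma, convex combinations of the functions $X_n^0+v_n$ converge a.e.\ to $X^0+v$. So $v\in K$. By convexity,
\[
E^n_\phi(v_n)\ge E^n_{\phi^\eta}(v)+\langle\nabla E^n_{\phi^\eta}(v),v_n-v\rangle\longrightarrow E_{\phi^\eta}(v).
\]
Letting $\eta\to0$ proves (i).

\step{Step 2: The upper bound.}
Fix $f\in H_0$ and $\lambda>0$. Truncating $J_\lambda f$ at the levels $\pm L$ keeps it in $K\cap H_0$ and does not increase $E_\phi$. So it suffices to prove
\begin{equation}\label{e:goal}
\limsup_{n\to\infty}\cM_{n,\lambda}(f)\le\lambda E_\phi(w)+\tfrac12\|w-f\|^2
\end{equation}
for bounded $w\in K\cap H_0$ with $E_\phi(w)<\infty$.

Let $g$ minimize $\lambda E^n_{\phi_N}+\frac12\|\cdot-f\|^2$ over $K_n$. Then $f-g-\lambda\nabla E^n_{\phi_N}(g)$ is normal at $g$. Let $v=\cV(a_n,g)$ be given by Lemma \ref{l:competitor} for the triple $(a_n,w,g)$, with $\eta\le\frac14$. On a cluster where $X_n^0+g=x_*$, we have
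\[
v-g=X_n^0+\cV\big((X_n^0,Y_n),\,x_*-X_n^0\big)-x_* .
\]
This is nondecreasing in $m$. Lemma \ref{l:normal} gives $\langle f-g,v-g\rangle\le\lambda\langle\nabla E^n_{\phi_N}(g),v-g\rangle$. We also have $\frac12\|g-f\|^2\le\frac12\|v-f\|^2+\langle f-g,v-g\rangle$, and by symmetry
\[
E^n_{\phi_N}(g)+\langle\nabla E^n_{\phi_N}(g),v-g\rangle=\iint_{g>g'}\int_0^{\delta g}(\delta v-r)\,\phi_N(\delta a_n+r\be)\dd r .
\]
Together these give
\begin{equation}\label{e:onesided}
\lambda E^n_{\phi_N}(g)+\tfrac12\|g-f\|^2\le\tfrac12\|v-f\|^2+\lambda\iint_{g>g'}\int_0^\infty(\delta v-r)_+\,\phi(\delta a_n+r\be)\dd r .
\end{equation}

Now use $\phi\le\phi^\eta+C|z|^{-s}1_{\{|z|\le\eta\}}$. The second term is handled by \eqref{e:comp2}. For the first, $|E^n_{\phi^\eta}(v)-E^n_{\phi^\eta}(w)|\le4L\|\phi^\eta\|_\infty\|v-w\|_1$. As $N\to\infty$, the left side of \eqref{e:onesided} tends to $\cM_{n,\lambda}(f)$, by Lemma \ref{l:conv} applied to the truncations. With $\iota_n=\|w-\zeta(a_n)\|_1+\e[\zeta]_{\rm Lip}$, we obtain from \eqref{e:comp1}
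\[
\cM_{n,\lambda}(f)\le\tfrac12\|w-f\|^2+\lambda E^n_{\phi^\eta}(w)+C\lambda E^n_{k_{\e,\eta}}(w)+C_\eta\big(\iota_n+\iota_n^{1/2}\big),
\]
where $C_\eta$ does not depend on $n$, $\e$ or $\zeta$.

Let $n\to\infty$, and note that $k_{\e,\eta}\le C\phi1_{\{|z|\le4\eta\}}$ away from the origin. Then let $\e\to0$, and then let $\zeta(a)\to w$ using Lemma \ref{l:density}. This gives \eqref{e:goal} up to the error $C\lambda E_{\phi1_{\{|z|\le4\eta\}}}(w)$. The error tends to zero with $\eta$, because $E_\phi(w)<\infty$. \qed

\subsection{Approximation by Cucker--Smale dynamics}\label{ss:particles}
We call a datum \emph{atomic} if $\rho^0$ has finite support. The absence of collisions in the next statement is known for power protocols \cite{CCMP}.

\begin{proposition}\label{p:CS}
Let $\phi$ be continuous away from the origin, with $\int_0^1\phi(r\be)\dd r=\infty$. For an atomic datum, the entropic flow is the unique collisionless solution of \eqref{e:CS}.
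\end{proposition}

\begin{proof}
By Theorem \ref{t:flow}(a), the problem is finite-dimensional. Suppose two agents coincide at time $t$. Then $\theta^{-1}[E_\phi(w)-E_\phi((1-\theta)w)]\to\infty$ as $\theta\downarrow0$, since every pair contributes a nonnegative amount and the contribution of this pair diverges. This contradicts $\partial\cE(w(t))\ne\emptyset$.

So the constraint is never active, $E_\phi$ is $C^2$ near $w(t)$, and $\dot w=V^0-\nabla E_\phi(w)$. Differentiating gives \eqref{e:CS}. Conversely, a collisionless solution of \eqref{e:CS} stays unidirectional and in $K$, and it satisfies this equation. By convexity it satisfies \eqref{e:VI}.
\end{proof}

Under (P$_s$) with $s<1$, atomic data follow the sticky particle Cucker--Smale dynamics, by Theorem \ref{t:stab}(a) and \cite[Section 3.2]{AL}.

\begin{corollary}\label{c:particles}
Under the hypotheses of Theorem \ref{t:cont}, every datum is a limit of atomic data. Along any such sequence, the Cucker--Smale solutions (sticky if $s<1$) converge to the entropic solution in the sense of that theorem.
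\end{corollary}

\begin{proof}
Only the first claim needs proof. In the canonical labelling, truncate $X^0$, and average it and $V^0$ over the cells $I\times S_i$ of a fine finite product partition. Replace $Y$ on $S_i$ by a point of $S_i$. Add a small strictly increasing step function of $m$ to the positions, to make the atoms distinct. This produces atomic data converging to the given datum.
\end{proof}

\section{Sharpness of the threshold}\label{s:sharp}

Beyond the threshold, a segment of agents cannot be compressed. The mechanism is related to the characterization of constant functions in \cite{Bz2}.

\begin{theorem}\label{t:sharp}
Suppose $\phi(r\be)\ge\underline\phi(r)$ for $0<r\le1$, where $\underline\phi\ge0$ is nonincreasing and $\int_0^1r^2\underline\phi(r)\dd r=\infty$.
\begin{enumerate}
\item[(a)] Let $\rho^0$ be the uniform measure on $[-\frac12,\frac12]\times\{0\}$, and let $u^0=-x$. Then \eqref{e:uni} has no weak solution.
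\item[(b)] Suppose also that $\phi$ is continuous away from the origin. There are atomic data converging to a two-agent datum whose Cucker--Smale solutions do not converge to the two-agent solution.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose a weak solution exists. It stays on the axis, and $\rho$ is Lipschitz in time for the Wasserstein distance $W_2$ \cite[Theorems 8.2.1 and 8.3.1]{AGS}. So the quantile function $X(\cdot,t)$ of $\rho(t)$ is Lipschitz in $L^2(0,1)$. As in the proof of Theorem \ref{t:flow}(b), $\dot X$ is a function of $(X,t)$, and this function solves the continuity equation with $\rho$. On the line, $\rho$ determines the finite flux in that equation. Hence $\dot X=u(X,t)$.

For $0<m<m+h<1$, put $z(t)=X(m+h,t)-X(m,t)$, so that $z(0)=h$. For a.e.\ $(m,h)$,
\[
\sqrt{\underline\phi(h)}\,(h-z(T))_+\le\int_0^T\sqrt{\phi(z\be)}\,|\dot z|\dd t .
\]
By \eqref{e:energy}, $\iint\underline\phi(h)(h-z(T))_+^2\dd h\dd m<\infty$. The integral in $h$ diverges at every $m$ where $\partial_mX(m,T)$ exists and is less than $1$. So $\partial_mX\ge1$ a.e., and $\rho(T)$ has density at most $1$ on the axis for every $T$.

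Let $\zeta\in C_c^\infty(\R)$ be even and nonincreasing in $|x|$, with $\partial_x\zeta<0$ on $(0,\frac12)$. The density bound gives $\int\zeta\dd\rho(t)\le\int\zeta\dd\rho^0$. On the other hand, $\frac{\mathrm d}{\mathrm dt}\int\zeta\dd\rho=\int u\,\partial_x\zeta\dd\rho$. By \eqref{e:mom}, the essential limit of this as $t\to0$ is $-\int x\,\partial_x\zeta\dd\rho^0>0$. This is a contradiction.

(b) Place agents on the axis at $x_i=i/n$, $0\le i\le n$, with velocities $1-2x_i$. Give each interior agent mass $\eta/n$, where $\eta\le\frac12$, and divide the remaining mass equally between the two ends. As $\eta\to0$, with $n\ge2$ arbitrary, these data converge to two agents approaching each other.

Fix $\kappa\in(0,1)$, and suppose the displacements satisfy $w_0-w_n\ge\kappa$ at some time $t$. Order preservation gives $w_i\ge w_0-i/n$ and $w_{n-i}\le w_n+i/n$. So for $1\le l\le\kappa n/4$,
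\[
\sum_{i=0}^{n-l}(w_i-w_{i+l})=\sum_{i=0}^{l-1}(w_i-w_{n-i})\ge\frac{l\kappa}2 .
\]
We have $G_\phi(r\be,-h)\ge\frac12\underline\phi(r)h^2$ for $0\le h\le r\le1$. By Proposition \ref{p:CS}, \eqref{e:EDI} and the Cauchy--Schwarz inequality,
\[
t\ge E_\phi(w(t))\ge\frac{\eta^2}{2n^2}\sum_l\underline\phi\big(\tfrac ln\big)\sum_i(w_i-w_{i+l})_+^2\ge\frac{\eta^2\kappa^2}8\cdot\frac1n\sum_{1\le l\le\kappa n/4}\big(\tfrac ln\big)^2\underline\phi\big(\tfrac ln\big).
\]
The last expression tends to infinity with $n$. So we can let $\eta,\kappa\to0$, with $n$ so large that the end agents stay at distance at least $1-\kappa$ for all $t\le1$. In the two-agent solution, their distance decreases with initial speed $2$.
\end{proof}

\section{General velocities in the plane}\label{s:plane}

We now drop unidirectionality. That strong singularities force limits to be monokinetic was discovered by Fabisiak and Peszek \cite{FP}; we include a short proof of the version we need. The new input is \eqref{e:near}.

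\begin{theorem}\label{t:plane}
Let $d=2$. Suppose that $\phi$ satisfies \textup{(L)}, is Lipschitz outside every neighborhood of the origin, and satisfies $\phi(z)\ge c|z|^{-2}$ for $0<|z|\le1$, with $c>0$. For every compactly supported probability measure $\rho^0$ and every $\bu^0\in L^\infty(\rho^0;\R^2)$, the system \eqref{e:EA} has a global weak solution.
\end{theorem}

\begin{proof}
\emph{Step 1: Approximation.}
Set $\phi_N(0)=N$, so that $\phi_N$ is bounded and Lipschitz. On $(\Omega,\PP)=(\R^2,\rho^0)$, solve
\[
\dot X_N=V_N,\qquad \dot V_N=-\int\phi_N(\delta X_N)\,\delta V_N\dd\PP',\qquad (X_N,V_N)(0)=(\mathrm{id},\bu^0).
\]
Picard's theorem in $L^\infty$ and the maximum principle give a global solution with $|V_N|\le\|\bu^0\|_\infty$; see \cite[Theorem 1.1]{CCT}. It satisfies the energy equality and \eqref{e:momL}, with $z_N=\delta X_N$.

Each component of $V_N$ satisfies \eqref{e:diff}, with that component in place of $V_\tau$ and the corresponding component of $\phi_N(z_N)\delta V_N$ in place of $j_\tau$. So Step 2 of the proof of Theorem \ref{t:weak} gives \eqref{e:near}, uniformly in $N$.

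Let $\rho_N$ and $\mathbf m_N$ be the images of $\PP$ and $V_N\PP$ under $X_N$. For smooth $\zeta(\bx)$ and $t_1,t_2\le T$,
\[
\Big|\int\zeta\dd\big(\mathbf m_N(t_2)-\mathbf m_N(t_1)\big)\Big|\le C\Lambda(\e)^{1/3}+C_\e|t_2-t_1| .
\]
Thus $\mathbf m_N$ is weakly equicontinuous in time, as is $\rho_N$. Along a subsequence, $\rho_N(t)\to\rho(t)$ and $\mathbf m_N(t)\to\rho\bu(t)$ narrowly for every $t$, with $\bu$ bounded. The continuity equation passes to the limit.

\step{Step 2: The limit is monokinetic.}
Translate the dyadic grid so that its lines are $\rho(t)$-null for a.e.\ $t$. Summing over the squares $Q$ of side $2^{-i}$ with $\rho_N(Q)>0$, put
\[
\mathrm{Var}_i=\|V_N\|^2-\sum_Q\frac{|\mathbf m_N(Q)|^2}{\rho_N(Q)}=\sum_Q\frac1{2\rho_N(Q)}\iint_{X_N,X_N'\in Q}|\delta V_N|^2 .
\]
This is nonincreasing in $i$. The supports are uniformly bounded for $t\le T$, so the squares with $\rho_N(Q)\le\kappa4^{-i}$ contribute at most $C\kappa$. The others contribute at most $\kappa^{-1}4^i\iint_{|z_N|\le2^{1-i}}|\delta V_N|^2$.

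If $N\ge4^n$, then $\sum_{i=1}^n4^i1_{\{|z|\le2^{1-i}\}}\le C\phi_N(z)$. The energy equality gives $n\int_0^T\mathrm{Var}_n\dd t\le C(n\kappa+\kappa^{-1})$. Take $\kappa=n^{-1/2}$, let $N\to\infty$, and then let $n\to\infty$. By Jensen's inequality on each square,
\[
\limsup_{N\to\infty}\int_0^T\|V_N\|^2\dd t\le\int_0^T\!\!\int|\bu|^2\dd\rho\dd t .
\]
In any weak limit of the law of $(t,X_N,V_N)$, the velocity has conditional mean $\bu$ given $(t,\bx)$. The last inequality shows that its conditional variance is zero. So the left side of \eqref{e:momL} converges to that of \eqref{e:mom}.

\step{Step 3: The alignment force.}
The part of the force with the bounded continuous kernel $\phi^\eta$ is bilinear in $(\rho_N,\mathbf m_N)$, so it converges. By \eqref{e:near}, the rest is $O(\Lambda(\eta)^{1/3})$, uniformly in $N$.

At each time, $\rho_N\otimes\rho_N$ and $\mathbf m_N\otimes\rho_N-\rho_N\otimes\mathbf m_N$ converge narrowly. Jensen's inequality and lower semicontinuity of convex functionals of measures give
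\[
\iint k(\bx-\bx')|\delta\bu|^p\dd\rho\dd\rho\le\liminf_{N\to\infty}\iint k(z_N)|\delta V_N|^p,\qquad p=1,2,
\]
for every bounded continuous $k\ge0$. Hence the limit satisfies \eqref{e:energy}, and \eqref{e:near} over $\{|z|<\e\}$. Letting $\eta\to0$ gives \eqref{e:mom}, with an absolutely convergent right side.
\end{proof}

\end{document}
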